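# The $L^p$ norm of the uncentered Hardy–Littlewood maximal operator in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ we compute the $L^p(\mathbb R^n)$ norm of the uncentered Hardy–Littlewood maximal operator, up to a factor that tends to $1$ as $n\to\infty$. It is asymptotic to the eigenvalue of this operator on the function $|x|^{-n/p}$.

*2020 MSC:* 42B25. *Keywords:* maximal operator, eigenfunction, best constant, high dimensions.

## 1. Introduction

The uncentered Hardy–Littlewood maximal operator on $\mathbb R^n$ is given by
$$Mf(x)=\sup\Big\{\frac1{|B|}\int_B|f|:\ x\in B,\ B\text{ a closed Euclidean ball}\Big\}.\tag{1.1}$$
It is bounded on $L^p(\mathbb R^n)$ for $1<p<\infty$. We denote its norm by $\|M\|_{p}$, and we write $q=p/(p-1)$ throughout.

Since $M$ commutes with rotations and dilations, there is a number $A_{n,p}$ such that
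$$M\big(|\cdot|^{-n/p}\big)(x)=A_{n,p}\,|x|^{-n/p}.\tag{1.2}$$
Truncating this eigenfunction gives $\|M\|_p\ge A_{n,p}$. Grafakos and Montgomery-Smith [6] proved that equality holds for $n=1$. For $n\ge2$ the norm is not known. In the same paper they used the eigenfunction to obtain a lower bound that grows exponentially in $n$, with base
$$\beta_p=2\,q^{1/2}(q+1)^{-(q+1)/(2q)}.\tag{1.3}$$

The published upper bounds known to us come from the centered operator, which dominates $2^{-n}M$. Its weak type estimates [14], [12] and interpolation give $\|M\|_p\le C_p\,n^{1/p}2^{n/p}$. As $\beta_p<2^{1/p}$, this leaves an exponential gap.

For the dyadic maximal operator, the link between norms and eigenfunctions is well understood. Melas [8] found its Bellman function by linearizing the operator and applying Hölder's inequality on the resulting pieces. Nikolidakis [11] examined the case of near equality in that argument, and proved that the extremal sequences are exactly the approximate eigenfunctions for a certain eigenvalue. Eigenfunctions of $M$ on the line are studied in [3].

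Power functions do not always give the norm, however. It was conjectured in [5] that they do so for the centered operator on the line. That norm has recently been shown to equal $q$, which is strictly larger [7], [2]. The centered norms on $\mathbb R^n$ also tend to $q$ as $n\to\infty$ [2].

We show that for the uncentered operator the eigenvalue is asymptotically exact.

**Theorem A.** *For every $1<p<\infty$,*
$$\lim_{n\to\infty}\frac{\|M\|_p}{A_{n,p}}=1\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\|M\|_p}{\beta_p^{\,n}}=\sqrt{\frac{q(q+1)}2}.$$

For example, $\|M\|_2\sim\sqrt3\,(64/27)^{n/4}$.

For the proof we cut a ball containing $x$ along cones with vertex $x$. This leads to a conical maximal operator $\mathcal C$, normalized so that its eigenvalue on $|x|^{-n/p}$ is $1+o(1)$. Spherical harmonics give an asymptotically sharp $L^2$ trace inequality for such cones (Lemma 3.1), but only for functions that locally resemble the eigenfunction.

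At this point we use the idea of [11]. We linearize $\mathcal C$ and analyze near equality in Hölder's inequality. This shows that a suitable near extremizer has, on average, the logarithmic gradient of a translate of $|x|^{-n/p}$ (Lemma 3.3). The trace inequality can therefore be applied to $f^{p/2}$, which gives the norm of $\mathcal C$ (Theorem 3.1). Finally we pass from $\mathcal C$ back to balls (Theorem 3.2).

Several tools are borrowed. The method of rotations is from [1], and the use of the Mellin transform for maximal functions is from [4]. Comparison with Gaussian kernels is used in [14], [12]. Lemma 3.2 is a version, without loss in the constant, of the localization of scales of Naor and Tao [9], and it uses random dyadic grids as in [10].

## 2. Preliminaries

We assume that $n$ is large. Put $n_0=(n-2)/2$, and let $\sigma$ be the normalized measure on $S^{n-1}$. Given a unit vector $\mathbf e$, write $\theta=\cos\varphi\,\mathbf e+\sin\varphi\,\nu$, where $\nu\perp\mathbf e$ is a unit vector. With $d\nu$ normalized,
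$$d\sigma=c_n\sin^{n-2}\varphi\,d\varphi\,d\nu,\qquad c_n=(1+o(1))\sqrt{n/2\pi}.$$

Let $\Pi_\ell$ be the projection onto the spherical harmonics of degree $\ell$, and let $d_\ell$ be their dimension. The map $F\mapsto\sqrt{c_n}\sin^{n_0}\!\varphi\,F$ is unitary from $L^2(\sigma)$ onto $L^2(d\varphi\,d\nu)$. It carries $-\Delta_{S^{n-1}}+n_0^2$, whose eigenvalues are $(\ell+n_0)^2$, into
$$\mathcal L=-\partial_\varphi^2-\frac{\Delta_\nu}{\sin^2\varphi}+V(\varphi),\qquad V(\varphi)=\frac{n_0(n_0-1)}{\sin^2\varphi}.\tag{2.1}$$

The operator $M_\theta f(x)=\sup_{r>0}\frac1r\int_0^r|f(x+t\theta)|\,dt$ has $L^p$ norm at most $q$. Splitting into unit intervals gives
$$\int_{\mathbb R}|K(v)f(x+re^v\theta)|\,dv\le e\,[K]\,M_\theta f(x),\qquad [K]=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|K|.\tag{2.2}$$
Hölder's inequality in $\theta$ and Fubini's theorem give the following.

**Lemma 2.1.** *Let $a_x(\theta)$ and $f_\theta(y)$ be jointly measurable, with $\|a_x\|_{L^q(\sigma)}\le A$ for all $x$. Then*
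$$\Big\|\int|a_x(\theta)|\,M_\theta f_\theta(x)\,d\sigma(\theta)\Big\|_{L^p(dx)}\le qA\Big(\int\|f_\theta\|_p^p\,d\sigma\Big)^{1/p}.$$

Next we set $S_\ell h(x)=\sup_{r>0}\|\Pi_\ell\, h(x+r\,\cdot)\|_{L^2(\sigma)}$. For $\ell=0$ this is the spherical maximal function, which is bounded on $L^2(\mathbb R^3)$ by [13]. Averaging over three-dimensional subspaces gives $\|S_0h\|_2\le C\|h\|_2$ with $C$ independent of $n$.

**Lemma 2.2.** *Let $\ell\ge1$ and $h\in C_c^\infty(\mathbb R^n)$. There are spherical harmonics $H_{\ell,\lambda}(x,\cdot)$ of degree $\ell$ such that*
$$\Pi_\ell\, h(x+r\,\cdot)=\frac1{2\pi}\int_{\mathbb R} r^{i\lambda}H_{\ell,\lambda}(x,\cdot)\,d\lambda,\qquad\iint|H_{\ell,\lambda}|^2\,d\sigma\,dx=D_\ell(\lambda)\|h\|_2^2,$$
*where*
$$D_\ell(\lambda)\le\frac{C\sqrt n}{\ell^{3/2}(\ell+n)^{1/2}}\Big(1+\frac{\lambda^2}{(\ell+n)^2}\Big)^{-\lfloor n/2\rfloor}.\tag{2.3}$$
*Moreover, $\|S_\ell h\|_2\le E_\ell\|h\|_2$ for all $h\in C_c(\mathbb R^n)$, where $E_\ell^2\le Cn^{-1/2}(1+n/\ell)^{3/2}$ and*
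$$E_\ell^2\le(1+o(1))\frac{2\ell+n}{\sqrt{2\pi n\,\ell(\ell+n)}}\tag{2.4}$$
*uniformly for $\ell/n$ in compact subsets of $(0,\infty)$.*

*Proof.* Let $(Y_k)$ be a real orthonormal basis in degree $\ell$, so that $\sum_kY_k^2=d_\ell$. The degree $\ell$ part of $\theta\mapsto e^{ir\xi\cdot\theta}$ is
$$i^\ell j_\ell(r|\xi|)\sum_kY_k(\theta)Y_k(\xi/|\xi|),\qquad j_\ell(r)=\Gamma(n/2)(2/r)^{n_0}J_{\ell+n_0}(r);$$
see [15, Ch. IV]. By [16, §13.24] and Mellin inversion,
$$j_\ell(r)=\frac1{2\pi}\int m_\ell(\lambda)r^{i\lambda}d\lambda,\qquad m_\ell(\lambda)=2^{-1-i\lambda}\,\frac{\Gamma(n/2)\,\Gamma((\ell-i\lambda)/2)}{\Gamma((\ell+n+i\lambda)/2)}.$$
Define $H_{\ell,\lambda}(\cdot,\theta)$ by applying to $h$ the Fourier multiplier $i^\ell m_\ell(\lambda)|\xi|^{i\lambda}\sum_kY_k(\theta)Y_k(\xi/|\xi|)$. Plancherel's theorem gives the first assertion, with $D_\ell=d_\ell|m_\ell|^2$.

We have $d_\ell=(2\ell+n-2)\frac{(\ell+n-3)!}{\ell!\,(n-2)!}$ and $\Gamma(z/2)^2=2^{1-z}\sqrt{2\pi/z}\,\Gamma(z)(1+O(1/z))$. Hence
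$$D_\ell(0)=\Big(1+O\Big(\frac1\ell+\frac1n\Big)\Big)\sqrt{\frac{\pi n}2}\;\frac{2\ell+n}{(\ell(\ell+n))^{3/2}}.$$
The product formula $|\Gamma(a+ib)/\Gamma(a)|^{2}=\prod_{j\ge0}(1+b^2/(a+j)^2)^{-1}$ gives
$$\frac{D_\ell(\lambda)}{D_\ell(0)}\le\prod_{0\le j<\lfloor n/2\rfloor}\Big(1+\frac{\lambda^2}{(\ell+2j)^2}\Big)^{-1}.$$
This proves (2.3).

By Minkowski's inequality we may take $E_\ell=\frac1{2\pi}\int D_\ell(\lambda)^{1/2}d\lambda$. The estimate extends to $C_c$ by mollification and Fatou's lemma. The first bound for $E_\ell$ follows from (2.3). If $\ell\asymp n$ and $\lambda=O(\sqrt n)$, the last product equals $\exp\big(-\frac{n\lambda^2}{2\ell(\ell+n)}+o(1)\big)$. Dominated convergence in the variable $\lambda/\sqrt n$ now gives (2.4). $\square$

We also need some facts about the Gaussians $\gamma_t(y)=(2\pi t)^{-n/2}e^{-|y|^2/2t}$.

**Lemma 2.3.**

i) *If $|y|^2=nt(1+O(n^{-1/2}))$, then $\gamma_t(y)\ge c\,|y|^{-n}/|S^{n-1}|$.*

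ii) *If $t_0\le t(x)\le e^nt_0$ for all $x$, then $\int\gamma_{t(x)}(x-y)\,dx\le Cn^2$.*

iii) $\gamma_a(y-z)\gamma_b(y-x)=\gamma_{a+b}(z-x)\,\gamma_{ab/(a+b)}\big(y-\frac{bz+ax}{a+b}\big)$.

iv) $\displaystyle\int\sqrt{\gamma_\tau(y-y_0)\gamma_{\tau'}(y-y_0')}\,dy=\Big(1-\frac{(\tau-\tau')^2}{(\tau+\tau')^2}\Big)^{n/4}\exp\Big(-\frac{|y_0-y_0'|^2}{4(\tau+\tau')}\Big)$.

*Proof.* Part i) is Stirling's formula. For ii), note that $\gamma_t\le e^{1/2}\gamma_{t'}$ when $t\le t'\le e^{1/n}t$, and sum over $t'=t_0e^{j/n}$, $0\le j\le n^2$. Parts iii) and iv) follow by completing squares. $\square$

## 3. Asymptotic evaluation of the norm

Fix a compact interval $J\subset(0,\pi/2)$ and an angle $\varphi_1\in J$. From now on, the constants $C,c>0$ and the terms $o(1)$ depend only on $p$ and $J$. Put
$$\delta=n^{-0.52},\qquad\omega=n^{-0.53},\qquad b(t)=e^{-t^2/(1-t^2)}\,\mathbf 1_{|t|<1}.$$
We define two probability densities by
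$$G(v)=C_1\,b(v/\delta),\qquad\Omega(\varphi)=b\Big(\frac{\varphi-\varphi_1}\delta\Big)\Omega_0(\varphi),\qquad\Omega_0(\varphi)=\frac{C_2}{1+(\varphi-\varphi_1)^2/\omega^2},$$
where $C_1,C_2$ are normalizing factors depending on $n$. Since $\delta/\omega\to\infty$, we have $C_2=(1+o(1))/(\pi\omega)$. The conical maximal operator is
$$\mathcal Cf(x)=\sup_{r>0,\ \mathbf e}\iiint G(v)\,\Omega(\varphi)\sin^{n/p}\!\varphi\;|f(x+re^v\theta)|\,dv\,d\varphi\,d\nu.\tag{3.1}$$

By continuity, the supremum may be taken over a countable set. It is therefore enough to estimate the *linearizations* $Tf(x)=\int\kappa_x(y)f(y)\,dy$, which are obtained by choosing measurable functions $r_x,\mathbf e_x$ with finitely many values. Write $y=x+r\theta$ and $v=\log(r/r_x)$, and measure $\varphi$ from $\mathbf e_x$. Then
$$\kappa_x(y)=|S^{n-2}|^{-1}G(v)\,\Omega(\varphi)\,r^{-n}\sin^{2-n/q}\varphi.\tag{3.2}$$

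Let $\kappa_x^\sharp(y)=|S^{n-1}|^{-1}r^{-n}\sin^{-n/q}\varphi$ on the set $\{r_x/2\le r\le2r_x,\ |\varphi-\varphi_1|\le2\delta\}$, and let it vanish elsewhere. With $b_*=b(v/\delta)\,b((\varphi-\varphi_1)/\delta)$ we have
$$\kappa_x\le n^C\,b_*\,\kappa_x^\sharp,\qquad r_x|\nabla\kappa_x|\le n^C\kappa_x^\sharp.\tag{3.3}$$
Lemma 2.1 and (2.2) give, for nonnegative $g$ and $f_\theta$, the rough estimate
$$\iint g(x)\kappa_x^\sharp(y)f_\theta(y)\,dy\,dx\le n^C\|g\|_q\Big(\int\|f_\theta\|_p^p\,d\sigma\Big)^{1/p}.\tag{3.4}$$

We begin with the trace inequality. In it, $\|\cdot\|$ is the norm of $L^2(d\varphi\,d\nu)$ and $\nabla$ is the gradient on the sphere.

**Lemma 3.1.** *For each nonnegative $h\in C_c(\mathbb R^n)$ there is a function $Q\ge0$, with $\int Q\le(1+o(1))\|h\|_2^2$, that has the following property. Let $x,r,\mathbf e$ be arbitrary, and let $\Psi$ be a Lipschitz function on the sphere such that*
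$$0\le\Psi\le\sqrt\Omega\,\sin^{n/2}\!\varphi\;h(x+r\theta),\qquad\|\nabla\Psi\|^2\le n^{1.35}\|\Psi\|^2.$$
*Then $\|\Psi\|^2\le(1+o(1))Q(x)$.*

*Proof.* Put $V_1=V(\varphi_1)$ and $W=\omega|V'(\varphi_1)|\asymp n^{1.47}$. Define
$$\mu_\ell=\Big(1+\frac{((\ell+n_0)^2-V_1)^2}{W^2}\Big)^{-1},\qquad Q=\frac{\sin^2\varphi_1}{\pi\omega c_n}\sum_{\ell\ge0}\mu_\ell\,(S_\ell h)^2.$$

We first estimate $\int Q$. Let $\ell_1+n_0=\sqrt{V_1}$, so that $2\ell_1+n=(1+o(1))\,n/\sin\varphi_1$. For $|\ell-\ell_1|\le n^{0.9}$, (2.4) gives
$$E_\ell^2\le(1+o(1))\frac2{\sqrt{2\pi n}\cos\varphi_1}.$$
The sum of $\mu_\ell$ over these $\ell$ is a Riemann sum, and it equals
$$(1+o(1))\frac{\pi W}{2(\ell_1+n_0)}=(1+o(1))\frac{\pi\omega n\cos\varphi_1}{2\sin^2\varphi_1}.$$
For the other $\ell$ we have $\mu_\ell\le C(n\omega)^2(\ell-\ell_1)^{-2}$. By the remaining bounds for $S_\ell$, these $\ell$ contribute at most $Cn\omega^2=o(\omega\sqrt n)$ to $\sum\mu_\ell E_\ell^2$, where $E_0=C$. Thus
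$$\sum_\ell\mu_\ell E_\ell^2\le(1+o(1))\frac{\pi\omega c_n}{\sin^2\varphi_1},$$
which is the required bound for $\int Q$.

Now convolve $\Psi$ in $\varphi$ with a smooth probability bump of width $n^{-0.7}$, and then apply $\exp(n^{-1.4}\Delta_\nu)$. The resulting function $\tilde\Psi\ge0$ is supported where $|\varphi-\varphi_1|\le2\delta$, and it satisfies
$$\|\tilde\Psi\|\le\|\Psi\|,\qquad\|\tilde\Psi-\Psi\|\le Cn^{-0.7}\|\nabla\Psi\|=o(1)\|\Psi\|,$$
$$\|\partial_\varphi^j\tilde\Psi\|\le Cn^{0.7j}\|\Psi\|\quad(j=1,2),\qquad\|\Delta_\nu\tilde\Psi\|\le n^{1.4}\|\Psi\|.$$

Let $Z=\tilde\Psi\sqrt{\Omega_0}\sin\varphi$. Then
$$(1-o(1))\|\Psi\|^2\le\iint\tilde\Psi\,\Psi\,d\varphi\,d\nu\le\iint Z\,\sin^{n_0}\!\varphi\;h(x+r\theta)\,d\varphi\,d\nu.$$
Expand in spherical harmonics and apply the Cauchy–Schwarz inequality with the weights $\mu_\ell$. The square of the last integral is then at most
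$$c_n^{-1}\Big(\|Z\|^2+W^{-2}\|(\mathcal L-V_1)Z\|^2\Big)\sum_\ell\mu_\ell(S_\ell h(x))^2.\tag{3.5}$$

By (2.1),
$$W^{-1}\|(\mathcal L-V)Z\|\le CW^{-1}n^{1.4}\omega^{-1/2}\|\Psi\|=o(1)\,\omega^{-1/2}\|\Psi\|.$$
On the support of $Z$ we have $|V-V_1|/W=(1+o(1))|\varphi-\varphi_1|/\omega$. The choice of $\Omega_0$ therefore gives
$$\|Z\|^2+W^{-2}\|(V-V_1)Z\|^2\le(1+o(1))\frac{\sin^2\varphi_1}{\pi\omega}\|\Psi\|^2.$$
Hence (3.5) is at most $(1+o(1))\|\Psi\|^2Q(x)$, and the lemma follows. $\square$

Let $N=\lceil n^{0.05}\rceil$. We denote by $\Lambda_0$ the $L^p$ norm of the operator obtained from (3.1) by requiring $1\le r\le2^{N^2}$. By dilation invariance, any interval of radii with the same ratio gives the same norm.

**Lemma 3.2.** $\|\mathcal C\|_p\le(1+o(1))\Lambda_0+o(1)$.

*Proof.* Fix a linearization $T$ and a function $f\ge0$ with $\|f\|_p=1$. Choose $j$ uniformly in $\{0,\dots,N-1\}$ and put $l_k=2^{-N(kN+j)}$. Only finitely many $k$ will be relevant. Take the nested dyadic grids with side lengths $l_k$, and translate them by a vector uniformly distributed in one of the largest cubes.

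Call $x$ *good of index $k$* if $2^Nl_{k+1}\le r_x\le2^{-N}l_k$ and $B(x,2r_x)$ lies in one cube of side $l_k$. Each $x$ is good of some index with probability at least $1-2/N-4n2^{-N}$. We may therefore fix the grids so that the good points carry a proportion $1-o(1)$ of $\int(Tf)^p$.

Let $f_k$ be the conditional expectation of $f$ on the cubes of side $l_k$, and put $h_k=(f_{k+1}-nf_k)_+$. Suppose that $x$ is good of index $k$. By (3.3), $\kappa_x$ differs from its conditional expectation on the cubes of side $l_{k+1}$ by at most $n^C2^{-N}\kappa_x^\sharp$. Also, $f_k$ is constant on the support of $\kappa_x$, and $T1\le e^{-cn}$. Hence
$$Tf(x)\le Th_k(x)+ne^{-cn}M_df(x)+n^C2^{-N}\int\kappa_x^\sharp f,$$
where $M_d$ is the dyadic maximal operator of the translated grid. The last two terms have $L^p$ norm $o(1)$, by $\|M_d\|_p\le q$ and (3.4).

For $s,t\ge0$ we have
$$s^p-t^p-pt^{p-1}(s-t)\ge(1-pn^{1-p})(s-nt)_+^p.$$
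Integrate this with $s=f_{k+1}$ and $t=f_k$. The linear term has integral zero, so summing in $k$ gives $\sum_k\|h_k\|_p^p\le1+o(1)$. The integral of $(Th_k)^p$ over the good points of index $k$ is at most $\Lambda_0^p\|h_k\|_p^p$. This proves the lemma. $\square$

We come to the comparison with the eigenfunction. Put
$$c_x=x+\frac{r_x}{\cos\varphi_1}\,\mathbf e_x,\qquad\xi_x(y)=\nabla_y\log\sin\varphi=\frac{\cot^2\varphi}{r^2}\Big(y-x-\frac{r\,\mathbf e_x}{\cos\varphi}\Big).$$
On the support of $\kappa_x$,
$$\xi_x(y)=\frac{\cot^2\varphi_1}{r_x^2}\,(y-c_x)+O(\delta/r_x).\tag{3.6}$$
Thus $-\frac np\xi_x$ is, up to a small relative error, the logarithmic gradient of $|y-c_x|^{-n/p}$.

**Lemma 3.3.** *Let $1<p\le2$, and let $T$ be a linearization with $1\le r_x\le2^{N^2}$. Let $g\ge0$ be bounded and compactly supported, with $\|g\|_q=1$. Put $u=T^*g$ and $\Lambda=\|u\|_q$, and suppose that $\Lambda\ge1$. Define*
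$$f=(u/\Lambda)^{q-1},\qquad d\mathbb P=\Lambda^{-1}g(x)\kappa_x(y)f(y)\,dx\,dy.$$
*Then $\|f\|_p=1$, $\mathbb P$ is a probability measure, and*
$$\int\Big(r^2\Big|\nabla\log f(y)+\frac np\xi_x(y)\Big|^2+|\partial_\varphi\log\Omega|^2\Big)d\mathbb P\le Cn^{1.3}.\tag{3.7}$$

*Proof.* The first two assertions are immediate. Let $(x,y)$ have law $\mathbb P$. Given $y$, let $x'$ be an independent copy of $x$, so that its density is $g(x')\kappa_{x'}(y)/u(y)$. Primes will denote quantities belonging to the pair $(x',y)$. Put $\eta=n^{-0.35}$.

By (3.2),
$$\nabla\log\kappa_x=-\frac{n\theta}r-\frac nq\xi_x+O\Big(\frac wr\Big),\qquad w=1+|\partial_v\log G|+|\partial_\varphi\log\Omega|.$$
Differentiating $u$ under the integral sign gives $\nabla\log f=(q-1)\,\mathbb E[\nabla\log\kappa_{x'}\mid y]$. Let $\zeta(y)$ be a unit vector in the direction of $\mathbb E[\theta'/r'\mid y]$. By Jensen's inequality, the left side of (3.7) is at most
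$$C\,\mathbb E\Big[\frac{r^2}{r'^2}\big(n^2(\theta'\cdot\zeta(y))^2+w'^2\big)+n^2r^2|\xi_x-\xi_{x'}|^2+w^2\Big].\tag{3.8}$$
We estimate the quantities in (3.8) in three steps.

(a) We have $w\le C\omega^{-1}(1+\log(1/b_*))^2$. By (3.3) and (3.4), $\mathbb P(b_*<e^{-t})\le n^Ce^{-t}$ for $t>0$. It follows that $\mathbb Ew^4\le C\omega^{-4}\log^8n$.

(b) Apply (3.4) with $f_\theta=f\,\mathbf 1_{\{|\theta\cdot\zeta|>\eta\}}$. Since $\sigma\{|\theta_1|>\eta\}\le2e^{-n\eta^2/2}$, we obtain
$$\mathbb P(|\theta\cdot\zeta(y)|>\eta)\le n^Ce^{-cn^{0.3}}.$$

(c) We claim that, outside an event of probability at most $n^Ce^{-cn^{0.3}}$,
$$|r_x/r_{x'}-1|\le C\eta,\qquad r|\xi_x-\xi_{x'}|\le C\eta.\tag{3.9}$$

To see this, put $s=\sin^2\varphi_1$, $t=r_x^2/n$ and $z=x+r_x\cos\varphi_1\,\mathbf e_x$. Let
$$K_0=\gamma_{st}(y-z),\qquad K_1=\gamma_t(y-x).$$
On the support of $\kappa_x$ we have $|y-z|^2=r^2\sin^2\varphi\,(1+O(\delta^2))$, and $n\delta^2\le1$. Lemma 2.3 i) thus gives
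$$\kappa_x(y)\le n^CK_0^{1/q}K_1^{1/p}=n^C(K_0K_1)^{1/q}K_1^{1-2/q}.$$
Apply Lemma 2.3 iii) to $K_0K_1'$ and to $K_0'K_1$. We get
$$\int\sqrt{K_0K_1K_0'K_1'}\,dy=\alpha(x,x')\sqrt{\gamma_{st+t'}(z-x')\,\gamma_{st'+t}(z'-x)},$$
where $\alpha(x,x')$ is the expression in Lemma 2.3 iv), with
$$\tau=\frac{stt'}{st+t'},\quad\tau'=\frac{stt'}{st'+t},\quad y_0=\frac{t'z+stx'}{t'+st},\quad y_0'=\frac{tz'+st'x}{t+st'}.$$

Let $\mathcal E=\{(x,x'):\alpha<e^{-n^{0.3}}\}$. The density of $(x,x',y)$ is $\Lambda^{-2}gg'\kappa_x\kappa_{x'}(f^p)^{1-2/q}$. Since $q\ge2$, Hölder's inequality gives
$$\mathbb P(\mathcal E)\le n^C\Big(\iiint_{\mathcal E}(gg')^{q/2}\sqrt{K_0K_1K_0'K_1'}\Big)^{2/q}\Big(\iiint K_1K_1'f^p\Big)^{1-2/q}.$$
The second integral is at most $n^C$, by Lemma 2.3 ii). In the first, we integrate in $y$, apply the Cauchy–Schwarz inequality in $(x,x')$, and use Lemma 2.3 ii) again. This bounds it by $n^Ce^{-n^{0.3}}$. So $\mathbb P(\mathcal E)\le n^Ce^{-cn^{0.3}}$.

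Suppose now that $(x,x')\notin\mathcal E$. Since
$$\frac{\tau-\tau'}{\tau+\tau'}=\frac{1-s}{1+s}\cdot\frac{t-t'}{t+t'},$$
we have $t'/t=1+O(\eta)$ and $|y_0-y_0'|\le C\eta r_x$. The points $x,x',z,z'$ all lie within $Cr_x$ of $y$, and $z-sx=(1-s)c_x$. Therefore
$$y_0-y_0'=\frac{1-s}{1+s}(c_x-c_{x'})+O(\eta r_x).$$
Thus $|c_x-c_{x'}|\le C\eta r_x$, and (3.9) follows from (3.6).

Outside the exceptional events in (b) and (c), the contribution to (3.8) is at most $C(n^2\eta^2+\mathbb Ew^2)\le Cn^{1.3}$. On these events the integrand is at most $C4^{N^2}(n^2+w^2+w'^2)$. As $N^2=O(n^{0.1})$, their contribution is $o(1)$, by (a) and the Cauchy–Schwarz inequality. $\square$

We can now estimate the conical operator.

**Theorem 3.1.** *For every $1<p<\infty$ we have $\|\mathcal C\|_p\le1+o(1)$, uniformly for $\varphi_1\in J$.*

*Proof.* Write $\mathcal C_p$ to show the dependence of (3.1) on $p$. For $p>2$, Jensen's inequality gives $\mathcal C_pf\le(\mathcal C_2|f|^{p/2})^{2/p}$. So we may assume that $1<p\le2$.

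By Lemma 3.2 it suffices to show that $\Lambda_0\le1+o(1)$. Choose $T$ and $g$ as in Lemma 3.3, with $\Lambda\ge(1-1/n)\Lambda_0$. We may suppose that $\Lambda\ge1$. Let $f$ be as in that lemma. Since $u\in C_c^\infty$ and $q\ge2$, the function $h=f^{p/2}=(u/\Lambda)^{q/2}$ belongs to $C_c^1$, and $\|h\|_2=1$.

For each $(x,v)$ define a function on the sphere by
$$\rho(\theta)=\sin^{n/p}\!\varphi\;f(x+r_xe^v\theta),$$
and put
$$m=\iint\rho\,\Omega\,d\varphi\,d\nu,\qquad I=\iint\rho\,\big(|\nabla\log\rho|^2+|\partial_\varphi\log\Omega|^2\big)\Omega\,d\varphi\,d\nu.$$
Then $\iint g(x)G(v)\,m\,dv\,dx=\Lambda$, and (3.7) gives $\iint g(x)G(v)\,I\,dv\,dx\le Cn^{1.3}\Lambda$. So the pairs $(x,v)$ with $I>n^{1.32}m$ contribute only $o(\Lambda)$ to the first of these integrals.

Consider a pair with $I\le n^{1.32}m$ and $m>0$. Define the Lipschitz function $\Psi\ge0$ by
$$\Psi^2=\Omega\,\min\{\rho^p,\ p\,m^{p-1}\rho\}.$$
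Both expressions in the minimum are at least $pm^{p-1}\rho-(p-1)m^p$. Hence $\|\Psi\|^2\ge m^p$. Also,
$$\|\nabla\Psi\|^2\le Cm^{p-1}I\le Cn^{1.32}\|\Psi\|^2,\qquad\Psi\le\sqrt\Omega\,\sin^{n/2}\!\varphi\;h(x+r_xe^v\theta).$$
Lemma 3.1 applies, and it gives $m^p\le(1+o(1))Q(x)$. Therefore
$$(1-o(1))\Lambda\le(1+o(1))\int g\,Q^{1/p}\le1+o(1).\qquad\square$$

To return to balls, we must replace $G$ by a much narrower density. Let $\chi(\varphi)$ be either $0$ or $\log(\cos\varphi/\cos\varphi_1)$. Given a linearization and $K\in L^1(\mathbb R)$, put
$$U[K,\chi]f(x)=\iiint K(v)\,\Omega(\varphi)\sin^{n/p}\!\varphi\;f\big(x+r_xe^{v+\chi(\varphi)}\theta\big)\,dv\,d\varphi\,d\nu.$$
We write $\hat K(\lambda)=\int K(v)e^{i\lambda v}dv$ and $\lambda_0=n^{0.51}$.

**Lemma 3.4.** *Suppose that $[K]\le Cn$, that $|\hat K(\lambda)|\le Cn/|\lambda|$, and that $\hat K=0$ on $[-\lambda_0,\lambda_0]$. Then $\|U[K,\chi]\|_p=o(1)$, uniformly in the linearization.*

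*Proof.* By a smooth partition of unity, split $\Omega$ into at most $Cn$ pieces, supported in intervals of length $2/n$ centered at points $\psi_j$. Put $s_j=\sin\psi_j$. Then $U[K,\chi]=\sum_js_j^{-n/q}U_j$, where
$$U_jh(x)=\iint a_j(\varphi)K(v)\,h\big(x+r_xe^{v+\chi(\varphi)}\theta\big)\,dv\,d\sigma(\theta).$$
Here $|\partial_\varphi^ia_j|\le C_in^{C+i}$ for all $i\ge0$, with the exponent $C$ independent of $i$. The support of $a_j$ has $\sigma$-measure at most $n^Cs_j^n$. So (2.2) and Lemma 2.1 give
$$\|U_j\|_{p_1}\le C_{p_1}n^Cs_j^{n(1-1/p_1)}\qquad(1<p_1<\infty).$$
We shall prove that, for every $i$,
$$\|U_j\|_2\le C_in^{-i}s_j^{n/2}.\tag{3.10}$$
The Riesz–Thorin theorem then gives $\|U_j\|_p\le C_in^{-i}s_j^{n/q}$ for every $i$, and the lemma follows.

Let $h\in C_c^\infty$, and expand $h(x+r\,\cdot)$ in spherical harmonics. Degree zero contributes at most $n^Cs_j^nS_0h(x)$. This is acceptable for (3.10), because $s_j\le1-c$. By Lemma 2.2 and Minkowski's inequality, the other degrees contribute at most
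$$\|h\|_2\int|\hat K(\lambda)|\,P(\lambda)\,d\lambda,\qquad P(\lambda)=\sum_{\ell\ge1}\|\Pi_\ell F_\lambda\|_{L^2(\sigma)}D_\ell(\lambda)^{1/2},$$
to the $L^2$ norm, where $F_\lambda=a_je^{i\lambda\chi}$. The norms $\|\Pi_\ell F_\lambda\|_{L^2(\sigma)}$ do not depend on the axis $\mathbf e_x$. Direct differentiation gives
$$\|\Delta^iF_\lambda\|_{L^2(\sigma)}\le C_in^C(n+|\lambda|)^{2i}s_j^{n/2}\qquad(i\ge0).\tag{3.11}$$

Let $|\lambda|\ge\lambda_0$, and split the sum defining $P$ at $\ell=n^{0.005}(n+|\lambda|)$. Below this value, the last factor in (2.3) is at most $e^{-cn^{0.01}}$. Above it we use (3.11) with $i$ large. By the Cauchy–Schwarz inequality, $P(\lambda)\le C_in^{-i}s_j^{n/2}$ for every $i$.

The last factor in (2.3) is also at most $((\ell+n)/|\lambda|)^{1/2}$. This gives $P(\lambda)\le n^C|\lambda|^{-1/4}s_j^{n/2}$. Integrating the geometric mean of the two bounds against $Cn/|\lambda|$, we obtain (3.10). $\square$

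Now let $k(v)=ne^{nv}\mathbf 1_{v\le0}$, and define
$$\mathcal B_{\varphi_1}f(x)=\sup_{R>0,\ \mathbf e}\iiint k(v)\,\Omega(\varphi)\sin^{n/p}\!\varphi\;\big|f\big(x+2Re^v\cos\varphi\;\theta\big)\big|\,dv\,d\varphi\,d\nu.$$

**Theorem 3.2.** *For every $1<p<\infty$ we have $\|\mathcal B_{\varphi_1}\|_p\le1+o(1)$, uniformly for $\varphi_1\in J$.*

*Proof.* The linearizations of $\mathcal B_{\varphi_1}$ are the operators $U[k,\chi]$ with $\chi=\log(\cos\varphi/\cos\varphi_1)$. Fix a Schwartz function $\Phi_0$ with $\hat\Phi_0=1$ on $[-1,1]$, and let $\Phi(v)=\lambda_0\Phi_0(\lambda_0v)$. Then
$$U[k,\chi]=U[G,0]+U[k-k*\Phi,\chi]-U[G-G*\Phi,0]+\big(U[k*\Phi,\chi]-U[G*\Phi,0]\big).$$
The first term has norm at most $1+o(1)$, by Theorem 3.1. The next two have norm $o(1)$, by Lemma 3.4.

For the last term, put $\Theta(v)=\lambda_0(1+\lambda_0|v|)^{-2}$. We have
$$|\Phi(v-t)-\Phi(v)|\le C\lambda_0|t|(1+\lambda_0|t|)^2\,\Theta(v),$$
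and $|\chi|\le C\delta$ on the support of $\Omega$. Hence
$$|k*\Phi(v-\chi(\varphi))-G*\Phi(v)|\le C\delta\lambda_0\,\Theta(v)\le C\delta\lambda_0\,(\Theta*G)(v).$$
Since $\|\Theta\|_1=2$, the last term applied to $f$ is pointwise at most $C\delta\lambda_0\,\mathcal Cf$. As $\delta\lambda_0=n^{-0.01}$, the proof is complete. $\square$

**Proof of Theorem A.** The function $2\cos\varphi\,\sin^{1/q}\varphi$ on $(0,\pi/2)$ has a unique maximum. It is attained at the angle $\varphi_0<\pi/4$ with $\tan^2\varphi_0=1/q$, and its value is $\beta_p$. The second derivative of its logarithm at $\varphi_0$ is $-2(q+1)/q$. Put
$$a(\varphi)=c_n2^n\cos^n\!\varphi\,\sin^{n/q-2}\varphi.$$
Laplace's method gives
$$\mathcal I_n:=\int_0^{\pi/2}a\,d\varphi=(1+o(1))\sqrt{\frac{q(q+1)}2}\;\beta_p^{\,n},\qquad\sup a\le C\sqrt n\,\mathcal I_n.\tag{3.12}$$

*The lower bound.* This is the argument of [6]. Fix any ball $B$ containing a unit vector. Test $M$ on $|y|^{-n/p}\mathbf 1_{1/L<|y|<L}$, using rotated and dilated copies of $B$, and let $L\to\infty$. This shows that $\|M\|_p\ge|B|^{-1}\int_B|y|^{-n/p}dy$, and so $\|M\|_p\ge A_{n,p}$.

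For the ball with diameter $[0,\mathbf e]$, polar coordinates at the origin give
$$A_{n,p}\ge q\,c_n2^n\int_0^{\pi/2}\sin^{n/q}\!\varphi\,\cos^{n-2}\!\varphi\,d\varphi=q\int_0^{\pi/2}a(\varphi)\tan^2\!\varphi\,d\varphi=(1+o(1))\,\mathcal I_n.$$

*The upper bound.* Let $f\ge0$, and let $B\ni x$ have radius $R$ and center $x+\varepsilon R\,\mathbf e$, where $0\le\varepsilon\le1$. The ray from $x$ in the direction $\theta$ leaves $B$ at distance $R\,t(\varphi)$, where
$$t(\varphi)=\varepsilon\cos\varphi+\sqrt{1-\varepsilon^2\sin^2\varphi}.$$
Therefore
$$\frac1{|B|}\int_Bf=\int t(\varphi)^n\int k(v)\,f\big(x+R\,t(\varphi)e^v\theta\big)\,dv\,d\sigma(\theta).\tag{3.13}$$

For $\varphi\le\pi/4$ we have $t(\varphi)\le2\cos\varphi$, because $1+\varepsilon\le4\cos^2\varphi$. For $\varphi\ge\pi/4$ we have $t(\varphi)\le\sqrt2$ and $t(\varphi)\sin\varphi\le1$. Hence $t\sin^{1/q}\varphi\le2^{1/(2p)}$ in this range, and $2^{1/(2p)}$ is the value of $2\cos\varphi\,\sin^{1/q}\varphi$ at $\pi/4$.

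So there is $\beta<\beta_p$, depending only on $p$, such that $t\sin^{1/q}\varphi\le\beta$ whenever $\varphi\notin[\varphi_0/2,\pi/4]$. The $L^q(\sigma)$ norm of $t^n$ over these directions is at most $n^C\beta^n$. By (2.2) and Lemma 2.1, their contribution to $\|M\|_p$ is at most $n^C\beta^n=o(\mathcal I_n)$.

In the remaining directions we lengthen each ray to $2R\cos\varphi$. Their contribution to (3.13) is then at most
$$\int_{\varphi_0/2}^{\pi/4}\iint a(\varphi)\,k(v)\sin^{n/p}\!\varphi\;f\big(x+2Re^v\cos\varphi\;\theta\big)\,dv\,d\nu\,d\varphi.$$
Take $J=[\varphi_0/4,\pi/3]$. For $\varphi\in[\varphi_0/2,\pi/4]$ we have $\int_J\Omega(\varphi)\,d\varphi_1=1$. Inserting this identity, we bound the last expression by
$$\int_Ja^*(\varphi_1)\,\mathcal B_{\varphi_1}f(x)\,d\varphi_1,\qquad a^*(\varphi_1)=\sup_{|\varphi-\varphi_1|\le\delta}a(\varphi).$$
This bound does not depend on $B$. Since $a$ is unimodal and $\delta\sqrt n\to0$, (3.12) gives
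$$\int_Ja^*\le\mathcal I_n+2\delta\sup a=(1+o(1))\,\mathcal I_n.$$
By Minkowski's inequality and Theorem 3.2, $\|M\|_p\le(1+o(1))\,\mathcal I_n$. Together with the lower bound and (3.12), this proves Theorem A. $\square$

Theorem A is a statement about the limit $n\to\infty$. Our argument does not decide whether $\|M\|_p=A_{n,p}$ in any fixed dimension $n\ge2$.
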